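\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\conv}{conv}

\title{A short proof of the uniform central limit theorem\\ for random polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The number of vertices $N$ and the missed area of a Poisson random polygon are
asymptotically normal, uniformly over all convex containers in the plane. This
is a theorem of Pardon, and Th\"ale has shown that the error is
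$O(\E[N]^{-1/2})$. We give a short proof of the theorem with this error term.
The earlier proofs rest on compactness of spaces of caps, on the exponential
decay of overlaps between caps, and on a separate theorem bounding the variance
from below. We need none of these. Our geometric tools are polar coordinates
and the concavity of the squared length of a chord as a function of the area it
cuts off.
\end{abstract}

\section{Introduction}

Let $\eta$ be a Poisson process of unit intensity in a bounded convex set
$K\subset\R^2$ of area $V$, and let $\Pi=\conv\eta$. Write $N$ for the number of
vertices of $\Pi$, write $A$ for the area of $K\setminus\Pi$, and let $X$ stand
for either of the two. Throughout, the constants in $\ll$, $\gg$ and $\asymp$
are absolute, and $\Phi$ is the standard normal distribution function. Our
purpose is to give a simple proof of the following theorem.

\begin{theorem}\label{clt}
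For every convex $K$ whose area exceeds an absolute constant,
\begin{equation}
\sup_{s\in\R}\left|P\left(\frac{X-\E[X]}{\sqrt{\Var X}}\le s\right)-\Phi(s)\right|
\ll\frac1{\sqrt{\E[X]}}.
\end{equation}
\end{theorem}

Along the way we obtain the order of the variance.

\begin{theorem}\label{var}
Under the same hypothesis,
\begin{equation}
\Var N\asymp\Var A\asymp\E[N]=\E[A]\gg\log V.
\end{equation}
\end{theorem}

Neither statement is new. Central limit theorems were first found for polygonal
and circular containers \cite{groeneboom,cabo,hsing}. Pardon
\cite[Theorem 1.1]{pardon} treated all convex sets at once, with the error term
$\log^2\E[X]/\sqrt{\E[X]}$. Since $\E[X]\to\infty$ with $V$, Theorem \ref{clt}
contains his result. Th\"ale \cite{thale} recently removed the logarithms, and
the resulting rate is optimal for the integer-valued variable $N$. The
comparison in Theorem \ref{var} is \cite[Theorem 1.2]{pardon}. Its lower bounds
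for the variances are due to B\'ar\'any and Reitzner \cite{br}, and the growth
of the expectation to B\'ar\'any and Larman \cite{bl}. For the passage from the
Poisson model to a fixed number of points, which we do not discuss, see
\cite{pardon2,thale}.

\subsection{Comparison with the earlier proofs}

Pardon divides the circle of directions into arcs of bounded affine invariant
measure. He shows that certain spaces of caps and of pairs of caps are compact
modulo affine maps. From this he deduces moment bounds and the exponential decay
of the overlap of distant caps, and then a mixing estimate. The lower bound for
the variance is quoted from \cite{br}. Th\"ale replaces mixing by the second
order Poincar\'e inequality of Last, Peccati and Schulte \cite{lps}, in the form
due to Trauthwein \cite{trauthwein}. He takes the consequences of compactness,
the decay of overlaps and the variance bounds from \cite{pardon} and \cite{br}.

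We keep Pardon's division into arcs and Th\"ale's use of the second order
Poincar\'e inequality. The simplification is in the three inputs that the two
proofs share.
\begin{itemize}
\item Compactness is replaced by differentiating the area of a cap as its chord
turns about a point (Lemma \ref{slow}).
\item The decay of overlaps is not needed. It is enough that a point spends
bounded ``time'' at each dyadic depth below $1$ as the direction turns (Lemma
\ref{occupation}), and this is immediate in polar coordinates.
\item The lower bound for the variance comes from a count. We fix at most half
as many directions as there are vertices on average, and reveal the extreme
points in those directions. The vertices not yet revealed supply the variance
(Proposition \ref{lower}).
\end{itemize}
No result about random polygons is assumed. Apart from textbook properties of
the Poisson process, we quote only Trauthwein's inequality (Theorem
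\ref{poincare2}), which concerns arbitrary functions of a Poisson process.

\section{The basic decomposition}\label{decomp}

Put $u_\theta=(\cos\theta,\sin\theta)$. Suppose that the circle $\R/2\pi$ is
divided into arcs $I_j=[\theta_j,\theta_{j+1})$, with $j$ taken modulo $n$. For
a finite set $\zeta\subset K$, write $X(\zeta)$ for the value of $X$ on
$\conv\zeta$. If $\zeta$ has at least two points, let $F_\theta(\zeta)$ be the
face of $\conv\zeta$ on which $\langle\cdot,u_\theta\rangle$ is largest, and set
\begin{align*}
N_j(\zeta)&=\#\{\theta\in I_j: F_\theta(\zeta)\text{ is a segment}\},\\
A_j(\zeta)&=\text{area of }K\cap\{w+ru_\theta:\ \theta\in I_j,\ w\in F_\theta(\zeta),\ r>0\}.
\end{align*}
A point outside $\conv\zeta$ has exactly one representation as $w+ru_\theta$
with $w\in F_\theta(\zeta)$ and $r>0$, namely the one in which $w$ is its
nearest point in $\conv\zeta$. If $\zeta$ has fewer than two points, set
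$X_j(\zeta)=X(\zeta)/n$. In all cases
\begin{equation}\label{sum}
X=X_1+\dots+X_n .
\end{equation}

The effect of inserting points is measured by the differences
\begin{align*}
D_xX&=X(\eta\cup\{x\})-X(\eta),\\
D^2_{x,y}X&=X(\eta\cup\{x,y\})-X(\eta\cup\{x\})-X(\eta\cup\{y\})+X(\eta).
\end{align*}
Section \ref{notation} collects what we need about caps. In Section
\ref{measure} we choose the arcs so that each carries between two and three
edges on average. The proof then consists of three estimates, in which $L$ is
the expected number of edges and $g$ is an explicit function on $K$.
\begin{itemize}
\item Section \ref{moment} shows that $\int_Kg^4\ll L$.
\item Section \ref{dependence} bounds the first and second differences of $X$
by $g$ and an associated kernel.
\item Section \ref{variance} shows that $\Var X\gg L$.
\end{itemize}
The last two sections assemble these into Theorems \ref{var} and \ref{clt}.

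\section{Notation and definitions}\label{notation}

We may assume that $K$ is open, and we always take $V$ larger than a suitable
absolute constant. We write $|S|$ for the area of $S$ and
$\|Y\|_p=(\E|Y|^p)^{1/p}$. We will use the Mecke formula \cite[Chapter 4]{lp}:
for measurable $f\ge0$,
\begin{equation}\label{mecke}
\E\sum_{\substack{x_1,\dots,x_k\in\eta\\ \text{distinct}}}
f\bigl(x_1,\dots,x_k,\eta\setminus\{x_1,\dots,x_k\}\bigr)
=\int_{K^k}\E f(x_1,\dots,x_k,\eta)\,dx_1\cdots dx_k .
\end{equation}

\begin{definition}
The \emph{cap} and the \emph{depth} of $x\in K$ in direction $\theta$ are
\[
C(x,\theta)=\{z\in K:\langle z-x,u_\theta\rangle\ge0\},\qquad
t_\theta(x)=|C(x,\theta)|.
\]
For $0<t<V$, let $\phi_\theta(t)$ be the squared length of the chord that cuts
off the cap of area $t$ in direction $\theta$.
\end{definition}

Note that $C(x,\theta)=\{z:t_\theta(z)\le t_\theta(x)\}$, and that $t_\theta$
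carries Lebesgue measure on $K$ to Lebesgue measure on $(0,V)$. Let
$\ell_\pm=\ell_\pm(x,\theta)$ be the distance from $x$ to $\partial K$ in the
direction $u_{\theta\pm\pi/2}$, so that
$(\ell_++\ell_-)^2=\phi_\theta(t_\theta(x))$.

\begin{lemma}\label{polar}
For $x\in K$ and $\alpha\le\beta\le\alpha+\pi$,
\begin{align}
|\partial_\theta t_\theta(x)|&\le\tfrac12\phi_\theta(t_\theta(x)),\label{speed}\\
\int_\alpha^\beta\phi_\theta(t_\theta(x))\,d\theta&\le4\bigl(t_\alpha(x)+t_\beta(x)\bigr).\label{sweep}
\end{align}
\end{lemma}

\begin{proof}
In polar coordinates about $x$,
\[
|C(x,\beta)\setminus C(x,\alpha)|=\frac12\int_\alpha^\beta\ell_+^2\,d\theta,\qquad
|C(x,\alpha)\setminus C(x,\beta)|=\frac12\int_\alpha^\beta\ell_-^2\,d\theta .
\]
Subtracting gives $\partial_\theta t_\theta(x)=\frac12(\ell_+^2-\ell_-^2)$, and
hence \eqref{speed}. Adding, and using
$(\ell_++\ell_-)^2\le2(\ell_+^2+\ell_-^2)$, gives \eqref{sweep}.
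\end{proof}

The inequality in the next lemma combines \cite[Lemmas 3.6 and 3.7]{pardon}.

\begin{lemma}\label{concave}
The function $\phi_\theta$ is concave. For $0<s\le V/2$ and $0<t<V$,
\begin{equation}\label{compare}
\phi_\theta(t)\le(2+t/s)\,\phi_\theta(s).
\end{equation}
\end{lemma}

\begin{proof}
Let $\ell(p)$ be the length of the chord at distance $p$ from the supporting
line of $K$ with outer normal $u_\theta$. Then $\ell$ is concave, and the area
$t$ cut off satisfies $dt/dp=\ell$. So the right derivative of
$\phi_\theta=\ell^2$ with respect to $t$ is $2\ell'(p)$, which is
nonincreasing. Since $\phi_\theta$ is concave and nonnegative,
$\phi_\theta(t)/t$ is nonincreasing and $\phi_\theta(t)/(V-t)$ is
nondecreasing. The first fact gives $\phi_\theta(t)\le(t/s)\phi_\theta(s)$ for
$t\ge s$. The second gives $\phi_\theta(t)\le2\phi_\theta(s)$ for $t\le s$.
\end{proof}

\section{The edge measure}\label{measure}

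By an \emph{edge} with normal $\theta$ we mean an ordered pair $(x,y)$ of points
of $\eta$ such that $y=x+ru_{\theta+\pi/2}$ for some $r>0$ and the interior of
$C(x,\theta)$ misses $\eta$. Almost surely there are $N$ edges, unless $\eta$
is a single point.

\begin{definition}
Let $\mu(I)$ be the expected number of edges with normal in $I\subset\R/2\pi$,
and let $L=\mu(\R/2\pi)$.
\end{definition}

By \eqref{mecke} we have $\E[N]=\int_KP(x\notin\Pi)\,dx=\E[A]$, which is Efron's
identity \cite{efron}. Thus
\begin{equation}\label{mean}
\E[N]=\E[A]=L+Ve^{-V},\qquad L\le V .
\end{equation}
The formula in the next lemma is a form of the integral of R\'enyi and Sulanke
\cite{rs}. The inequalities show that $\mu$ is comparable to Pardon's affine
invariant measure, which is $\phi_\theta(1)\,d\theta$.

\begin{lemma}\label{density}
The measure $\mu$ has density $m(\theta)=\frac16\int_0^V\phi_\theta(t)e^{-t}\,dt$,
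and
\begin{align}
\phi_\theta(t)&\ll(1+t)\,m(\theta)&&\text{for }0<t<V,\label{phiupper}\\
m(\theta)&\le(1+1/s)\,\phi_\theta(s)&&\text{for }0<s\le V/2.\label{philower}
\end{align}
\end{lemma}

\begin{proof}
Apply \eqref{mecke} to the pair $(x,y)$, and write $y$ in polar coordinates
about $x$. This gives
\[
\mu(I)=\int_I\int_K\tfrac12\ell_+(x,\theta)^2e^{-t_\theta(x)}\,dx\,d\theta .
\]
The mean of $\frac12\ell_+^2$ along a chord of length $\ell$ is $\ell^2/6$, and
the formula for $m$ follows. For \eqref{phiupper}, integrate \eqref{compare}
against $e^{-s}\,ds$ over $[1,2]$. For \eqref{philower}, integrate it against
$\frac16e^{-t}\,dt$ over $(0,V)$.
\end{proof}

\begin{lemma}\label{slow}
There is an absolute constant $c_0$ such that, for $x\in K$ and
$\alpha\le\beta\le\alpha+\pi$,
\begin{equation}\label{lipschitz}
\left|\log\frac{1+t_\beta(x)}{1+t_\alpha(x)}\right|\le c_0\,\mu([\alpha,\beta]).
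\end{equation}
In particular, every half circle has measure $\gg\log V$.
\end{lemma}

\begin{proof}
By \eqref{speed} and \eqref{phiupper},
$|\partial_\theta\log(1+t_\theta(x))|\ll m(\theta)$, and we integrate. For the
last assertion, choose $x$ with $t_\alpha(x)=1$, so that
$t_{\alpha+\pi}(x)=V-1$.
\end{proof}

We now fix the arcs of Section \ref{decomp}. Let $n=\lfloor L/2\rfloor$, and
give each $I_j$ measure $L/n$. Since $V$ is large, Lemma \ref{slow} shows that
$2\le\mu(I_j)\le3$ and that each $I_j$ is shorter than $\pi$. With
$\kappa=e^{3c_0}$, it also gives
\begin{equation}\label{kappa}
1+t_\alpha(x)\le\kappa\,(1+t_\beta(x))\qquad
\text{for }x\in K\text{ and }\alpha,\beta\in[\theta_j,\theta_{j+1}].
\end{equation}

\section{A moment estimate}\label{moment}

Put $\varepsilon=1/(32\kappa^3)$ and define
\begin{equation}
g(x)=\int e^{-\varepsilon t_\theta(x)}\,d\mu(\theta),\qquad
h(x,y)=\int e^{-\varepsilon t_\theta(x)-\varepsilon t_\theta(y)}\,d\mu(\theta).
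\end{equation}
The kernel $h$ is symmetric. Since
$\int_Ke^{-\varepsilon t_\theta(y)}\,dy\le1/\varepsilon$, we have
\begin{equation}\label{kernel}
h(x,y)\le g(x),\qquad\int_Kh(x,y)\,dy\ll g(x),\qquad\int_Kg\ll L .
\end{equation}
The function $g$ is not bounded by an absolute constant, as it grows
logarithmically near a corner of $K$. We control it with the following lemma.

\begin{lemma}\label{occupation}
For all $x\in K$ and $r>0$,
\begin{equation}
\mu\{\theta:r/2<t_\theta(x)\le r\}\ll1+r .
\end{equation}
\end{lemma}

\begin{proof}
If $r>V/2$, use $L\le V$. Otherwise, it suffices to bound the part $S$ of this
set that lies in a given closed half circle, and we may assume $S$ is nonempty.
Let $\alpha$ and $\beta$ be the first and last directions of the half circle
for which $t_\theta(x)\le r$. By \eqref{philower} and \eqref{sweep},
\[
\mu(S)\le\Bigl(1+\frac2r\Bigr)\int_\alpha^\beta\phi_\theta(t_\theta(x))\,d\theta
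\le\Bigl(1+\frac2r\Bigr)\,8r=8(r+2).\qedhere
\]
\end{proof}

\begin{proposition}\label{fourth}
We have $\int_Kg^4\ll L$.
\end{proposition}

\begin{proof}
Abbreviate $t=t_\theta(x)$. By H\"older's inequality,
\[
g(x)^4\le\left(\int t^{1/6}e^{-\varepsilon t}\,d\mu\right)^{3}
\int t^{-1/2}e^{-\varepsilon t}\,d\mu .
\]
Lemma \ref{occupation} bounds the first integral, uniformly in $x$, by a
constant times
\[
\sum_{k\in\mathbb Z}(1+2^k)\,2^{k/6}\exp(-\varepsilon2^{k-1})\ll1 .
\]
Now integrate over $x$. Since $t_\theta$ carries Lebesgue measure to Lebesgue
measure,
\[
\int_Kg^4\ll L\int_0^Vt^{-1/2}e^{-\varepsilon t}\,dt\ll L .\qedhere
\]
\end{proof}

\section{A dependence estimate}\label{dependence}

The argument of this section follows \cite[Lemma 3.1]{thale}, with
\eqref{kappa} in place of an estimate obtained there from compactness.

When $\eta$ is nonempty, let $W_j$ be its point of least depth in direction
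$\theta_j$, which is almost surely unique. Let $T_j$ be the \emph{second}
smallest depth of a point of $\eta$ in that direction, with $T_j=V$ if $\eta$
has fewer than two points. Define the random cap
\[
B_j=\{z\in K:1+t_{\theta_j}(z)\le\kappa^2(1+T_j)\},
\]
and put $Y_j=2+|B_j|+\#(\eta\cap B_j)$. Using the second depth ensures that
$B_j=K$ for degenerate configurations.

If $\theta\in I_j$ and $t_\theta(z)\le t_\theta(W_j)$, then two applications of
\eqref{kappa} give $1+t_{\theta_j}(z)\le\kappa^2(1+t_{\theta_j}(W_j))$. Hence
\begin{equation}\label{inclusion}
C(W_j,\theta)\subset B_j\qquad\text{for all }\theta\in I_j .
\end{equation}
The depths of the points of $\eta$ in direction $\theta_j$ form a Poisson
process of unit intensity on $(0,V)$. Therefore
$P(T_j\ge t)\le(1+t)e^{-t}$ for $t\ge0$. Given $T_j$, the count
$\#(\eta\cap B_j)$ is at most $2$ plus a Poisson variable of mean at most
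$|B_j|\le\kappa^2(1+T_j)$. It follows that
\begin{equation}\label{tails}
P(T_j\ge t)\ll e^{-t/2}\quad(t\in\R),\qquad\|Y_j\|_8\ll1 .
\end{equation}

\begin{proposition}\label{differences}
For $x,y\in K$ we have $\|D_xX\|_4\ll g(x)$ and $\|D^2_{x,y}X\|_4\ll h(x,y)$.
\end{proposition}

\begin{proof}
We claim that
\begin{equation}\label{local}
|D_xX_j|\le Y_j\one\{x\in B_j\},\qquad
|D^2_{x,y}X_j|\le2Y_j\one\{x,y\in B_j\}.
\end{equation}
Let $\eta\subset\zeta\subset\eta\cup\{x,y\}$. If $\eta$ has fewer than two
points, then $B_j=K$ and $0\le X_j(\zeta)\le X(\zeta)\le Y_j$, so the claim
holds. Suppose that $\eta$ has at least two points, and let $\theta\in I_j$.
Since $W_j\in\zeta$, the face $F_\theta(\zeta)$ lies in $C(W_j,\theta)$, and so
does every point of $K$ reached from it in the direction $u_\theta$. By
\eqref{inclusion}, we get $N_j(\zeta)\le\#(\zeta\cap B_j)$ and
$A_j(\zeta)\le|B_j|$. So again $0\le X_j(\zeta)\le Y_j$. Moreover, a point
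outside $B_j$ is strictly deeper than $W_j$ in every direction of $I_j$. Adding
it to $\zeta$ changes none of these faces, and so does not change $X_j$. This
proves \eqref{local}.

Let $\theta\in I_j$. By \eqref{kappa}, $x\in B_j$ implies
$t_\theta(x)\le\kappa^3(1+T_j)$. So \eqref{tails} and the choice of
$\varepsilon$ give
\[
P(x,y\in B_j)\le P\left(T_j\ge\frac{t_\theta(x)+t_\theta(y)}{2\kappa^3}-1\right)
\ll e^{-8\varepsilon t_\theta(x)-8\varepsilon t_\theta(y)},
\]
and in particular $P(x\in B_j)\ll e^{-8\varepsilon t_\theta(x)}$. For any event
$E$ we have $\|Y_j\one_E\|_4\le\|Y_j\|_8P(E)^{1/8}$. Hence \eqref{local} yields
\[
\|D_xX_j\|_4\ll e^{-\varepsilon t_\theta(x)},\qquad
\|D^2_{x,y}X_j\|_4\ll e^{-\varepsilon t_\theta(x)-\varepsilon t_\theta(y)}.
\]
Integrate over $\theta\in I_j$ with respect to $\mu$, recalling that
$\mu(I_j)\ge2$, and sum over $j$ using \eqref{sum}.
\end{proof}

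\section{A variance estimate}\label{variance}

As in \cite{reitzner,br}, we condition until $X$ becomes a sum of independent
terms. Those papers condition on prescribed configurations in small caps. We
condition on the extreme points $W_j$, which cut the boundary of $\Pi$ into
convex chains (compare \cite{grt} and \cite[Appendix]{pardon}). A count of
vertices then shows that enough of the chains are random.

\begin{proposition}\label{lower}
We have $\Var X\gg L$.
\end{proposition}

\begin{proof}
Let $\G$ be generated by the event $\{\eta=\emptyset\}$ and the points
$W_1,\dots,W_n$. Suppose that $\eta$ is nonempty. A subset $S\subset\eta$ equals
$\{W_1,\dots,W_n\}$ exactly when each of its points is extreme in $S$ in one of
the directions $\theta_j$, and $\eta\setminus S$ misses the $n$ caps that these
extreme points determine. By \eqref{mecke}, therefore, given $\G$ the other
points of $\eta$ form a Poisson process of unit intensity on
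$K\setminus\bigcup_jC(W_j,\theta_j)$.

The polygon $Q=\conv\{W_1,\dots,W_n\}$ is inscribed in $\Pi$. Since each $I_j$
is shorter than $\pi$, the supporting lines of $\Pi$ with normals $u_{\theta_j}$
bound a circumscribed polygon. The region between the two polygons consists of
nonoverlapping triangles, one for each $j$ with $W_j\ne W_{j+1}$. The $j$th
triangle has base $W_jW_{j+1}$, and its other two sides lie on the supporting
lines at $W_j$ and $W_{j+1}$. Let $\Delta_j$ be the intersection of its interior
with $K$, and let $\delta_j=|\Delta_j|$. If $W_j=W_{j+1}$ or $\eta=\emptyset$,
put $\Delta_j=\emptyset$.

We obtain $\Pi$ by attaching to $Q$ the polygons
$H_j=\conv(\{W_j,W_{j+1}\}\cup(\eta\cap\Delta_j))$. If $X=N$, let $Z_j$ be the
number of vertices of $H_j$ other than $W_j$ and $W_{j+1}$. If $X=A$, let
$Z_j=|H_j|$. (When $\eta=\emptyset$, put $Z_j=0$.) Then $X$ differs from
$\pm\sum_jZ_j$ by a $\G$-measurable quantity, and the $Z_j$ are independent
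given $\G$. Thus
\begin{equation}\label{conditional}
\Var X\ge\E\Var(X\mid\G)=\sum_j\E\Var(Z_j\mid\G).
\end{equation}

We next bound each term from below, assuming $\delta_j>0$. With conditional
probability $e^{-\delta_j}$, the set $\Delta_j$ misses $\eta$, and then $Z_j=0$.
Let $b$ be the length of the base. Sections of $\Delta_j$ parallel to the base
have length at most $b$. So the part of $\Delta_j$ at height at least
$\delta_j/(2b)$ above the base has area at least $\delta_j/2$. If that part
contains a point of $\eta$, then $H_j$ has a third vertex and
$|H_j|\ge\delta_j/4$, so $Z_j\ge\min(1,\delta_j/4)$. The variance is half the
mean square difference of two independent copies, and therefore
\begin{equation}\label{psi}
\Var(Z_j\mid\G)\ge\psi(\delta_j),\qquad
\psi(s)=e^{-s}(1-e^{-s/2})\min(1,s/4)^2 .
\end{equation}
This also holds when $\delta_j=0$.

It remains to see that $\delta_j\asymp1$ reasonably often. Let $\delta=\delta_J$,
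where $J$ is a uniform random index independent of $\eta$. Almost surely, every
vertex of $\Pi$ is one of the $W_j$ or lies in one of the $\Delta_j$. Hence
\[
2n\le\E[N]\le n+\sum_j\E[\delta_j],
\]
which gives $\E[\delta]\ge1$. On the other hand, the outer normal $\theta$ of
the base $W_jW_{j+1}$ lies in $I_j$, so
$\Delta_j\subset C(W_j,\theta)\subset B_j$ by \eqref{inclusion}. By
\eqref{tails}, $\E[\delta^2]\le M$ for an absolute constant $M\ge1$. Splitting
the range of $\delta$ at $\frac14$ and $4M$, we find
\[
1\le\E[\delta]\le\frac14+4M\,P\Bigl(\frac14\le\delta\le4M\Bigr)+\frac{\E[\delta^2]}{4M},
\]
so that $P(\frac14\le\delta\le4M)\ge1/(8M)$. As $\psi$ has a positive minimum on
$[\frac14,4M]$, \eqref{conditional} and \eqref{psi} give
$\Var X\ge n\,\E[\psi(\delta)]\gg n\gg L$.
\end{proof}

\section{Proof of Theorem \ref{var}}

The Poincar\'e inequality \cite[Theorem 18.7]{lp} states that
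$\Var F\le\int_K\|D_xF\|_2^2\,dx$ for every square integrable function $F$ of
$\eta$. With Proposition \ref{differences}, \eqref{kernel} and Proposition
\ref{fourth}, it gives
\begin{equation}\label{upper}
\Var X\le\int_K\|D_xX\|_2^2\,dx\ll\int_Kg^2\le\int_K(g+g^4)\ll L .
\end{equation}
Thus $\Var X\asymp L$ by Proposition \ref{lower}. Finally, $L\gg\log V$ by Lemma
\ref{slow}, and so $\E[N]=\E[A]\asymp L$ by \eqref{mean}.\qed

\section{Proof of Theorem \ref{clt}}

We use the following second order Poincar\'e inequality, which refines
\cite[Theorem 1.2]{lps}. It holds for a Poisson process on any $\sigma$-finite
measure space, and we state it for $\eta$.

\begin{theorem}[{Trauthwein \cite[Theorem 3.4, with $p=2$]{trauthwein}}]\label{poincare2}
Let $F$ be a square integrable function of $\eta$ with $\Var F>0$ and
$\int_K\|D_xF\|_2^2\,dx<\infty$. Put $a(x)=\|D_xF\|_4$ and
$b(x,y)=\|D^2_{x,y}F\|_4$. Then
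\begin{equation}
\sup_{s\in\R}\left|P\left(\frac{F-\E[F]}{\sqrt{\Var F}}\le s\right)-\Phi(s)\right|
\ll\frac{\sqrt{\Gamma_1+\Gamma_2+\Gamma_3}}{\Var F},
\end{equation}
where, with all integrals taken over $K$,
\begin{align*}
\Gamma_1&=\int a(x)^4\,dx,\\
\Gamma_2&=\iint\bigl[b(x,y)^4+a(x)^2b(x,y)^2+a(x)a(y)^2b(x,y)\bigr]\,dx\,dy,\\
\Gamma_3&=\int\left(\int a(y)b(x,y)\,dy\right)^2dx+\int\left(\int b(x,y)^2\,dy\right)^2dx .
\end{align*}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{clt}]
Take $F=X$. It is square integrable because $N\le\#\eta$ and $A\le V$, and the
other hypotheses hold by Proposition \ref{lower} and \eqref{upper}. By
Proposition \ref{differences} and \eqref{kernel}, we have $a\ll g$ and
$b(x,y)\ll h(x,y)\le\min(g(x),g(y))$. In particular, $\Gamma_1\ll\int g^4$.

Since $g(x)g(y)^2\le g(x)^3+g(y)^3$ and $h$ is symmetric, \eqref{kernel} gives
\begin{equation}\label{schur}
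\iint g(x)g(y)^2h(x,y)\,dx\,dy\le2\iint g(x)^3h(x,y)\,dx\,dy\ll\int g^4 .
\end{equation}
The integrand of $\Gamma_2$ is $\ll g(x)^3h(x,y)+g(x)g(y)^2h(x,y)$, so
$\Gamma_2\ll\int g^4$. Both inner integrals in $\Gamma_3$ are
$\ll\int g(y)h(x,y)\,dy$. By the Cauchy--Schwarz inequality and \eqref{kernel},
\[
\left(\int g(y)h(x,y)\,dy\right)^2\ll g(x)\int g(y)^2h(x,y)\,dy,
\]
so \eqref{schur} gives $\Gamma_3\ll\int g^4$ as well. By Propositions
\ref{fourth} and \ref{lower}, the bound in Theorem \ref{poincare2} is therefore
\[
\ll\frac{\bigl(\int_Kg^4\bigr)^{1/2}}{\Var X}\ll\frac1{\sqrt L}
\asymp\frac1{\sqrt{\E[X]}} .\qedhere
\]
\end{proof}

\end{document}
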